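# Exact finiteness criteria for Schlichting completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonn and Sauer showed that finiteness properties pass between a group Γ and its Schlichting completion Γ//Λ when the commensurated subgroup Λ has sufficiently strong finiteness properties. We replace their hypothesis by a strictly weaker one and prove a converse. We also prove a symmetric fibre product theorem over Schlichting completions. For normal subgroups it strengthens the n-(n+1)-(n+2) theorem of Cohen and Shusterman and answers a question of Kuckuck. Finally, over ℚ we prove a transfer theorem in which Λ need not be finitely generated.

## 1. Introduction

Let $\Lambda$ be a commensurated subgroup of a discrete group $\Gamma$. The *Schlichting completion* $G=\Gamma/\!\!/\Lambda$ is the closure of the image of $\Gamma$ in $\mathrm{Sym}(\Gamma/\Lambda)$. It is a totally disconnected locally compact (tdlc) group, equal to $\Gamma/\Lambda$ when $\Lambda$ is normal.

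Type $FP_n$ refers to a fixed nonzero commutative ring $k$. In statements involving type $F_n$ we take $k=\mathbb Z$.

### Known results

Bonn and Sauer [BS, Theorems 1.1 and 1.2] proved the following, together with the $FP$ versions.

* **(BS1)** If $\Lambda$ and $G$ have type $F_n$, then $\Gamma$ has type $F_n$.
* **(BS2)** If $\Lambda$ has type $F_n$ and $\Gamma$ has type $F_{n+1}$, then $G$ has type $F_{n+1}$.

The case $n=1$ of (BS2) is due to Le Boudec [LB, Theorem 6.1]. Castellano and Quintanilha [CQ] extended both statements to Σ-sets and to all tdlc completions, with the same finiteness hypothesis on $\Lambda$.

More is known for normal subgroups. Let $P$ be the fibre product of epimorphisms $\Gamma_1\to Q\leftarrow\Gamma_2$ with kernels $N_1,N_2$. Suppose that both $\Gamma_i$ have type $F_n$ and that $Q$ has type $F_{n+1}$.

* Cohen and Shusterman [CS] proved that $P$ has type $F_n$ if $N_1$ has type $F_{n-1}$. The case $n=2$ is the 1-2-3 theorem [BHMS].
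* Kuckuck [K] proved that $P$ has type $F_n$ if $N_1$ has type $FP_a$, $N_2$ has type $FP_b$, $n\le a+b+1$, and $Q$ is *virtually nilpotent*. He left open whether the last assumption can be removed, even for virtually polycyclic $Q$.

### New results

A *marking* $\Phi$ is a finite list of pairs $(s_i,A_i)$, where $s_i\in\Gamma$ and $A_i$ has finite index in $\Lambda\cap s_i\Lambda s_i^{-1}$. Define $\phi_i\colon A_i\to\Lambda$ by $\phi_i(x)=s_i^{-1}xs_i$, and form the multiple HNN extension
$$\Lambda_\Phi=\langle \Lambda,\ t_i \mid t_i^{-1}xt_i=\phi_i(x),\ x\in A_i\rangle .$$
It maps to $\Gamma$ by $t_i\mapsto s_i$. The marking is *generating* if this map is onto.

**Definition.** Let $n\ge1$. We say that $\Lambda$ has *type $F_n$ relative to $\Gamma$* if $\Lambda$ has type $FP_{n-1}$ and $\Lambda_\Phi$ has type $F_n$ for some marking $\Phi$. Relative type $FP_n$ is defined in the same way.

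The empty marking shows that type $F_n$ implies relative type $F_n$. The converse fails for every $n$ (Section 7).

**Theorem A.** *Let $n\ge1$.*

1. *If $\Lambda$ has type $F_n$ relative to $\Gamma$ and $G$ has type $F_n$, then $\Gamma$ has type $F_n$.*
2. *If $\Lambda$ has type $F_n$ relative to $\Gamma$ and $\Gamma$ has type $F_{n+1}$, then $G$ has type $F_{n+1}$.*
3. *Conversely, suppose $\Lambda$ has type $FP_{n-1}$, $\Gamma$ has type $F_n$ and $G$ has type $F_{n+1}$. Then $\Lambda$ has type $F_n$ relative to $\Gamma$. In fact $\Lambda_\Phi$ has type $F_n$ for every generating marking.*

*The same holds with $FP$ in place of $F$, provided that in (3) the group $G$ is compactly presented.*

Parts (1) and (2) contain both theorems of Bonn and Sauer. For $\Lambda$ of type $FP_{n-1}$ we obtain two exact criteria:

* If $\Gamma$ has type $F_{n+1}$, then $G$ has type $F_{n+1}$ **if and only if** $\Lambda$ has relative type $F_n$.
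* If $G$ has type $F_{n+1}$, then $\Gamma$ has type $F_n$ **if and only if** $\Lambda$ has relative type $F_n$.

Part (3) follows from the case $b=0$ of the next theorem. Note that (BS1) would need $\Lambda$ of type $F_n$ to reach its conclusion, whereas here type $FP_{n-1-b}$ suffices.

**Theorem B.** *Let $P$ be a group with a commensurated subgroup $\Lambda$ of type $FP_a$ and a normal subgroup $N$ of type $FP_b$, where $a,b\geq 0$ and $\Lambda\cap N=1$. Put $\Gamma=P/N$ and $G=\Gamma/\!\!/\Lambda$, and let $1\le n\le a+b+1$. If $\Gamma$ and $P/\!\!/\Lambda$ have type $F_n$ and $G$ has type $F_{n+1}$, then $P$ has type $F_n$.*

*The same holds with $FP$ in place of $F$, provided that $G$ is compactly presented.*

Taking $\Lambda=N_1\times1$ and $N=1\times N_2$ answers Kuckuck's question.

**Corollary.** *Let $\Gamma_1\to Q\leftarrow\Gamma_2$ be epimorphisms whose kernels have types $FP_a$ and $FP_b$, and let $n\le a+b+1$. If $Q$ has type $F_{n+1}$ and both $\Gamma_i$ have type $F_n$ (respectively $FP_n$), then the fibre product has type $F_n$ (respectively $FP_n$).*

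Over $\mathbb Q$, the finiteness hypothesis on $\Lambda$ in (BS2) can be replaced by a numerical one.

**Theorem C.** *Suppose that for each $1\le q<n$ the rational Betti numbers $b_q(\Lambda')$ are bounded as $\Lambda'$ ranges over the finite-index subgroups of $\Lambda$. If $\Gamma$ has type $FP_n$ over $\mathbb Q$, then so does $G$. In particular, this holds for every locally finite $\Lambda$.*

We treat $\Gamma\to\Gamma/\Lambda$ as a coarse bundle, a viewpoint found in [M], and we use filtrations of coset spaces, as do [CQ]. A connectivity estimate of Blakers–Massey type gives Theorem B for $n\le a+b$. The last degree comes from a holonomy argument, Proposition 5. We use no results from [BS], [CS] or [K].

## 2. Preliminaries

We regard direct systems of $k$-modules as objects of the abelian category of ind-modules. A system is zero in this category if each term maps to zero in some later term. We then say that it *vanishes*. A family of systems vanishes *uniformly* if the later index can be chosen independently of the member of the family. Levelwise exact sequences are exact, and cofinal or interleaved systems are isomorphic.

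For a nonempty metric space $W$, let $C(W)$ be the standard resolution of $k$, with $C_i(W)=k[W^{i+1}]$. Let $C^r(W)$ be spanned by the tuples of diameter at most $r$, so that $C^\infty=C$. Put
$$\bar C^r(W)=C(W)/C^r(W),\qquad \mathbf H_i(W)=\big(\tilde H_i(C^r(W))\big)_{r\in\mathbb N}.$$
Then $H_{i+1}(\bar C^rW)=\tilde H_i(C^rW)$.

We use the following standard facts.

**(P1)** [CC] For tdlc groups, including discrete groups, types $F_1$ and $FP_1$ both mean compact generation. For $n\ge2$, type $F_n$ is equivalent to compact presentability together with type $FP_n$ over $\mathbb Z$.

**(P2)** [CH] The group $G$ is compactly generated if and only if $\Gamma$ is generated by $\Lambda$ and a finite set. In that case $\Gamma/\Lambda$ is the vertex set of a connected locally finite $\Gamma$-graph, and we give it the path metric. The group $G$ is compactly presented if and only if this graph is *coarsely simply connected*. This means that, for some $\ell$, filling in all closed paths of length at most $\ell$ makes it simply connected.

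**(P3)** (Brown's criterion: [Br], and [CC] for tdlc groups.) Let a group act on a contractible CW complex with compact open stabilizers. Suppose the complex is a directed union of invariant subcomplexes, each with finitely many orbits of cells in every dimension. Then the group has type $FP_n$ if and only if the reduced homology systems of these subcomplexes vanish in degrees less than $n$.

In particular, a compactly generated $G$ has type $FP_n$ if and only if $\mathbf H_i(\Gamma/\Lambda)=0$ for $i<n$. The same criterion applies to a discrete group with a proper left-invariant metric.

The Bass–Serre tree $T$ of $\Lambda_\Phi$ is locally finite, with vertex set $\Lambda_\Phi/\Lambda$. Hence $\Lambda$ is commensurated in $\Lambda_\Phi$, and $\Lambda_\Phi/\!\!/\Lambda$ has type $F_\infty$.

**Lemma 1.** *Let $\Phi$ be a generating marking and $N=\ker(\Lambda_\Phi\to\Gamma)$. Then $G$ is compactly presented if and only if $N$ is the normal closure of a finite set.*

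*Proof.* The group $N$ acts freely on $T$. The quotient is a connected locally finite $\Gamma$-graph with vertex set $\Gamma/\Lambda$ and fundamental group $N$. Filling in its closed paths of length at most $\ell$ kills the subgroup $N_\ell$ generated by those elements of $N$ that move some vertex of $T$ by at most $\ell$.

This subgroup is the normal closure in $\Lambda_\Phi$ of the finitely many elements of $N$ that move the base vertex by at most $\ell$. Since $N=\bigcup_\ell N_\ell$, the claim follows from (P2). ∎

## 3. The obstruction attached to a bundle

Let a group act vertex-transitively on connected locally finite graphs $X$ and $S$, which we identify with their vertex sets. An equivariant map $p\colon X\to S$ is surjective and Lipschitz, and its fibres are mutually isometric. We call $p$ an *$a$-bundle* if a group of type $FP_a$ acts isometrically and simply transitively on a fibre.

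Let $\mathcal S_t$ be the poset of nonempty subsets of $S$ of diameter at most $t$. For $\sigma\in\mathcal S_t$ put
$$X_\sigma=p^{-1}(\sigma),\qquad O^r_\sigma=H_{a+1}(\bar C^rX_\sigma)=\tilde H_a(C^rX_\sigma).$$
These modules are covariant in both $\sigma$ and $r$. We write $v$ for $\{v\}$.

**Lemma 2.** *For an $a$-bundle there is a constant $\rho$ with the following property. For all $t,r$ there is $r'\ge\max(r,\rho)$ such that, whenever $v\in\sigma\in\mathcal S_t$:*

* **(U1)** *the map $H_j(\bar C^rX_\sigma)\to H_j(\bar C^{r'}X_\sigma)$ is zero for $j\le a$;*
* **(U2)** *the kernel of $O^r_v\to O^r_\sigma$ maps to zero in $O^{r'}_v$;*
* **(U3)** *the image of $O^r_\sigma$ in $O^{r'}_\sigma$ is contained in the image of $O^\rho_v$.*

*Proof.* There are finitely many orbits of pairs $(x,v)$ with $d(px,v)\le t$. So there is $c=c(t)$ and a retraction $X_\sigma\to X_v$ moving points by at most $c$. It induces a chain map $C^r(X_\sigma)\to C^{r+2c}(X_v)$ extending the inclusion of $C^r(X_v)$. This gives (U2).

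The composite of this chain map with the inclusion into $C^{r+2c}(X_\sigma)$ is homotopic to the inclusion, by the prism homotopy. It therefore suffices to prove (U1) and (U3) for a single fibre. Identify that fibre with a group $H$ of type $FP_a$ carrying a proper left-invariant metric. Then (U1) follows from (P3).

For (U3), let $E$ be a free $kH$-resolution of $k$ that is finitely generated in degrees at most $a$. Choose equivariant augmentation-preserving chain maps $f\colon E\to C(H)$ and $g\colon C(H)\to E$, and an equivariant homotopy $h$ with $1-fg=\partial h+h\partial$. Choose $\rho$ with $f(E_a)\subset C^\rho(H)$.

The module $C^r_a(H)$ is finitely generated, so $h(C_a^r(H))\subset C^{r'}(H)$ for some $r'$. Every reduced cycle $z\in C^r_a(H)$ satisfies $z-fg(z)=\partial h(z)$. This proves (U3). ∎

Call a nonnegative chain complex $E$ of free $k$-modules *supported on $\mathcal S_t$* if it has a basis whose elements are assigned supports in $\mathcal S_t$, and the boundary does not enlarge supports. Let $E_\sigma$ be the subcomplex spanned by the basis elements with support contained in $\sigma$.

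**Lemma 3.**

1. *Let $(E^r)_r$ be a system of complexes supported on $\mathcal S_t$, whose maps send $E^r_\sigma$ into $E^{r'}_\sigma$. Suppose that $(H_j(E^r_\sigma))_r$ vanishes uniformly in $\sigma$ for $j<m$. Then $(H_j(E^r))_r$ vanishes for $j<m$, and*
$$\operatorname{colim}_{\sigma\in\mathcal S_t}H_m(E^r_\sigma)\longrightarrow H_m(E^r)$$
*is an isomorphism of ind-modules.*
2. *If $E$ is augmented and supported on $\mathcal S_t$, and every $E_\sigma$ is a resolution of $k$, then $H_*(E)\cong H_*(C^tS)$ naturally.*

*Proof.* Consider the double complex $\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_i}E_{\sigma_0}$. In the $i$-direction it is a direct sum over the basis elements of $E$. The summand for a basis element is the chain complex of the poset of those $\sigma$ that contain its support. That poset has a least element, so the total complex computes $H_*(E)$.

We obtain a natural first-quadrant spectral sequence with first page
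$$\bigoplus_{\sigma_0\subsetneq\dots\subsetneq\sigma_i}H_j(E_{\sigma_0})\ \Longrightarrow\ H_{i+j}(E).$$
In (1), the rows $j<m$ vanish as ind-modules, and the $(0,m)$ entry of the second page is the stated colimit. In (2), only row $0$ is nonzero. It computes the homology of the order complex of $\mathcal S_t$, which is the barycentric subdivision of the Rips complex of $S$. ∎

Define the ind-module
$$\mathrm{Ob}(p)=\big(\operatorname{colim}_{\sigma\in\mathcal S_t}O^r_\sigma\big)_{t,r}.$$

**Proposition 4.** *For an $a$-bundle, $\mathbf H_i(X)\cong\mathbf H_i(S)$ for $i<a$, and there is an exact sequence*
$$\mathbf H_{a+1}(X)\to\mathbf H_{a+1}(S)\to\mathrm{Ob}(p)\to\mathbf H_a(X)\to\mathbf H_a(S)\to0 .$$

*Proof.* Let $B(t)\subset C(X)$ be spanned by the tuples $\xi$ with $\operatorname{diam}p(\xi)\le t$, and give $\xi$ the support $p(\xi)$. By Lemma 3(2), the reduced homology of this system is $\mathbf H_*(S)$.

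The subcomplex $B(t,r)=B(t)\cap C^r(X)$ equals $C^r(X)$ when $t$ is large compared with $r$. So its reduced homology system is $\mathbf H_*(X)$.

The quotient $E=B(t)/B(t,r)$ has $E_\sigma=\bar C^r(X_\sigma)$. By (U1) and Lemma 3(1), its homology system vanishes in degrees at most $a$ and is $\mathrm{Ob}(p)$ in degree $a+1$. Now take the long exact sequence of the pair. ∎

## 4. The homological part of Theorem B

Let $p\colon X\to S$ be an $a$-bundle and $p'\colon Y\to S$ a $b$-bundle. Write $O'^{\,r}_\sigma=H_{b+1}(\bar C^rY_\sigma)$, and put
$$\Theta(t,r)=\operatorname{colim}_{\sigma\in\mathcal S_t}\big(O^r_\sigma\otimes_kO'^{\,r}_\sigma\big).$$

**Proposition 5.** *If $S$ is coarsely simply connected and $\mathrm{Ob}(p)=0$, then the system $\Theta$ vanishes.*

*Proof.* **Step 1: transport along edges.** Take $\rho$ large enough for Lemma 2 to hold for both bundles. Put $Z_v=O^\rho_v$ and $Z'_v=O'^{\,\rho}_v$.

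By (U3) there is $\rho_1\ge\rho$ such that, for all adjacent $u,v$, the modules $Z_u$ and $Z_v$ have the same image in $O^{\rho_1}_{\{u,v\}}$, and likewise for $Z'$. For $z\in Z_u$ and $z_1\in Z_v$, write $z\sim z_1$ if their images there agree. Use the same notation for $Z'$. This relation is linear and symmetric, and every element is related to some element over each adjacent vertex.

Call a family of submodules $J_v\subset Z_v$ *closed* if $z\in J_u$ and $z\sim z_1$ imply $z_1\in J_v$. Intersections of closed families are closed. For a closed family, $\sim$ induces isomorphisms $Z_u/J_u\to Z_v/J_v$, and opposite edges give inverse isomorphisms. Thus $(Z_v/J_v)_v$ is a local system on the graph $S$.

**Step 2: for some $R\ge\rho_1$, the only closed family containing all the kernels $\ker(Z_v\to O^R_v)$ is $(Z_v)_v$.**

Let $\ell\ge1$ be a constant of coarse simple connectivity for $S$. Since $\mathrm{Ob}(p)=0$, we can choose $t\ge\ell$ and $r\ge\rho_1$ so that all the maps
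$$Z_v\longrightarrow\operatorname{colim}_{\sigma\in\mathcal S_t}O^r_\sigma\tag{1}$$
are zero. Apply Lemma 2 to $(t,r)$ to obtain $r_1$, and then to $(2t,r_1)$ to obtain $R$.

Let $J$ be a closed family containing the stated kernels. By (U2):

> $(*)$ If $v\in\tau\in\mathcal S_{2t}$ and two elements of $Z_v$ have the same image in $O^{r_1}_\tau$, then they agree modulo $J_v$.

Suppose $z_0\sim z_1\sim\dots\sim z_m$ along a closed path of length $m\le\ell$ with vertex set $\tau$. All the $z_i$ have the same image in $O^{r_1}_\tau$, so $z_0$ and $z_m$ agree modulo $J$ by $(*)$. The local system therefore has trivial holonomy around these paths, and hence around all closed paths. So transport identifies all the modules $Z_v/J_v$ with a single module $M$.

For $\sigma\in\mathcal S_t$ we define $\lambda_\sigma\colon O^r_\sigma\to M$. Given $x\in O^r_\sigma$, choose any $v\in\sigma$. By (U3), some $z\in Z_v$ has the same image as $x$ in $O^{r_1}_\sigma$. Put $\lambda_\sigma(x)=[z]$.

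To see that this is well defined, let $(v_1,z_1)$ be another choice. Transport $z$ along a geodesic from $v$ to $v_1$, obtaining $z_2\in Z_{v_1}$. The union $\tau$ of $\sigma$ and the geodesic lies in $\mathcal S_{2t}$, and $z_1,z_2$ have the same image in $O^{r_1}_\tau$. By $(*)$, $[z_1]=[z_2]=[z]$.

The maps $\lambda_\sigma$ are thus linear and compatible with inclusions. Hence the surjection $Z_v\to M$ factors through the zero map (1). So $M=0$, which proves the claim.

**Step 3: the tensor product.** Let $J_v$ consist of those $z\in Z_v$ for which $z\otimes w$ maps to zero in $\Theta(1,R)$ for every $w\in Z'_v$. It contains $\ker(Z_v\to O^R_v)$.

This family is closed. Indeed, let $z\in J_u$, $z\sim z_1\in Z_v$ and $w_1\in Z'_v$. Choose $w\in Z'_u$ with $w\sim w_1$. Then $z_1\otimes w_1$ and $z\otimes w$ have the same image over $\{u,v\}$, and so both map to zero in $\Theta(1,R)$.

By Step 2, every $Z_v\otimes Z'_v$ maps to zero in $\Theta(1,R)$. Now take any $t\ge1$ and any $r$. By (U3) for both bundles, there is $r'\ge R$ such that the image of $\Theta(t,r)$ in $\Theta(t,r')$ lies in the sum of the images of the modules $Z_v\otimes Z'_v$. That image is therefore zero. ∎

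**Proof of Theorem B for type $FP_n$.** Decreasing $a$ and $b$, we may assume $n=a+b+1$. Put
$$X=P/N=\Gamma,\qquad Y=P/\Lambda,\qquad S=P/N\Lambda=\Gamma/\Lambda .$$
By (P2), these are vertex sets of connected locally finite $P$-graphs, and $S$ is coarsely simply connected.

The groups $\Lambda$ and $N$ act simply transitively on the base fibres of the projections $p\colon X\to S$ and $p'\colon Y\to S$, respectively. So $p$ is an $a$-bundle and $p'$ is a $b$-bundle. By (P3),
$$\mathbf H_i(X)=\mathbf H_i(Y)=0\quad(i<n),\qquad\mathbf H_i(S)=0\quad(i\le n).\tag{2}$$
Since $a<n$, Proposition 4 gives $\mathrm{Ob}(p)=0$.

For $r,s\le\infty$, let $D_t(r,s)\subset C^r(X)\otimes C^s(Y)$ be spanned by the elements $\xi\otimes\eta$ whose support $p(\xi)\cup p'(\eta)$ has diameter at most $t$. Put
$$I_t(r)=D_t(r,\infty)+D_t(\infty,r),\qquad \bar D_t(r)=D_t(\infty,\infty)/I_t(r).$$
The two summands of $I_t(r)$ intersect in $D_t(r,r)$. We regard all these complexes as systems indexed by $(t,r)\in\mathbb N^2$, and make four observations.

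**(i) The complexes $D_t(r,r)$ form a filtration as in (P3) for $P$.** Since $N\cap\Lambda=1$, the group $P$ acts freely on $X\times Y$. So $C(X)\otimes C(Y)$ is the chain complex of a contractible free $P$-complex, and the $D_t(r,r)$ exhaust it.

The group $P$ is transitive on $X$, and the stabilizer $N$ is transitive on each fibre of $p'$. Hence there are finitely many orbits of pairs $(x,y)$ with $d(px,p'y)\le t$. By local finiteness, $D_t(r,r)$ has finitely many orbits of cells in each dimension.

**(ii) The reduced homology system of $D_t(\infty,\infty)$ is $\mathbf H_*(S)$.** This is Lemma 3(2).

**(iii) The reduced homology systems of $D_t(r,\infty)$ and $D_t(\infty,r)$ are $\mathbf H_*(X)$ and $\mathbf H_*(Y)$.** For a tuple $\xi$ in $X$, put
$$Y(\xi)=\{y\in Y: d(px,p'y)\le t\text{ for all }x\in\xi\}.$$
Let $D'_t(r)$ be the subcomplex $\bigoplus_\xi\xi\otimes C(Y(\xi))$, where $\xi$ runs over the tuples of diameter at most $r$. Then
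$$D_t(r,\infty)\subset D'_t(r)\subset D_{2t}(r,\infty).$$
When $t$ is large compared with $r$, every $Y(\xi)$ is nonempty. Filtering by the degree of $\xi$ then shows that the projection $D'_t(r)\to C^r(X)$ is a quasi-isomorphism. The other case is symmetric.

**(iv) The system $H_j(\bar D_t(r))$ vanishes for $j\le n+1$.** Fix $t$. We have
$$\bar D_t(r)_\sigma=\bar C^r(X_\sigma)\otimes\bar C^r(Y_\sigma).$$
The Künneth spectral sequence of this product has terms $\operatorname{Tor}^k_i\big(H_{j_1}(\bar C^rX_\sigma),H_{j_2}(\bar C^rY_\sigma)\big)$. By (U1), all terms of total degree at most $a+b+2=n+1$ vanish uniformly in $\sigma$, except possibly $O^r_\sigma\otimes O'^{\,r}_\sigma$ in degree $n+1$.

By Lemma 3(1), the system $H_j(\bar D_t(r))$ vanishes for $j\le n$, and for $j=n+1$ it is a quotient of the ind-module $\Theta$. Proposition 5 gives $\Theta=0$.

Now (ii), (iv) and (2) show that $\tilde H_j(I_t(r))$ vanishes for $j\le n$. In the Mayer–Vietoris sequence
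$$\tilde H_{i+1}(I_t(r))\to\tilde H_i(D_t(r,r))\to\tilde H_i(D_t(r,\infty))\oplus\tilde H_i(D_t(\infty,r)),$$
the left term therefore vanishes for $i<n$. So does the right term, by (iii) and (2). By (i), $P$ has type $FP_n$. ∎

## 5. Finite presentation, and the proofs of Theorems A and B

**Lemma 6.** *Let $P$ have type $FP_2$ over $\mathbb Z$. Let $H,H'$ be commensurated subgroups such that $P/\!\!/H$ and $P/\!\!/H'$ are compactly presented. Suppose that $H$ is finitely generated and that every element of $H'$ centralizes a finite-index subgroup of $H$. Then $P$ is finitely presented.*

*Proof.* By Lemma 1, $P$ is obtained from some $H_\Phi$ by adding finitely many relators. Write $\phi_i\colon A_i\to B_i$ for the associated isomorphisms. Choose an epimorphism $\theta\colon W\to H$ with $W$ free of finite rank. The subgroups $\theta^{-1}(A_i)$ and $\theta^{-1}(B_i)$ have finite index, so they are finitely generated.

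Let $P_0$ be generated by $W$ and the $t_i$, subject to the following finitely many relations:

* $t_i^{-1}xt_i=x'$, where $x$ runs over generators of $\theta^{-1}(A_i)$ and $x'\in W$ lifts $\phi_i(\theta x)$;
* $t_iyt_i^{-1}=y'$, where $y$ runs over generators of $\theta^{-1}(B_i)$ and $y'\in W$ lifts $\phi_i^{-1}(\theta y)$;
* lifts of the additional relators.

Let $q\colon P_0\to P$ be the natural epimorphism. Let $L$ and $K$ be the images in $P_0$ of $W$ and $\ker\theta$, so that $K=L\cap\ker q$. The relations give $t_i^{\mp1}Kt_i^{\pm1}\subset L\cap\ker q=K$, so $K$ is normal. The group $P_0/K$ satisfies the defining relations of $P$. Hence $K=\ker q$, and $q^{-1}(H)=L$ is finitely generated.

Lemma 1, applied to $H'$, shows that $P/\langle\!\langle H'\rangle\!\rangle$ is finitely presented. So the normal closure of $q^{-1}(H')$ in $P_0$ is the normal closure of a finite set $F\subset q^{-1}(H')$. It contains $K$.

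For $f\in F$, let $L_f\le L$ be the preimage of a finite-index subgroup of $H$ centralized by $q(f)$. It is finitely generated and contains $K$. Form $P_1$ from $P_0$ by making each $f\in F$ commute with the generators of $L_f$. Then $P_1$ is finitely presented and maps onto $P$, and the kernel $K_1$ is the image of $K$.

The centralizer of $K_1$ is normal and contains the image of $F$, so it contains $K_1$. Thus $K_1$ is abelian. It is therefore a quotient of the relation module of $P$ for a finite generating set. That module is finitely generated because $P$ has type $FP_2$. So $K_1$ is the normal closure of a finite set, and $P$ is finitely presented. ∎

**Proof of Theorem B for type $F_n$.** By Section 4 and (P1), it remains to show that $P$ is finitely presented when $n\ge2$. In that case $\Lambda$ or $N$ is finitely generated.

Every $x\in N$ centralizes $\Lambda\cap x\Lambda x^{-1}$, because the relevant commutators lie in $N\cap\Lambda=1$. If $\Lambda$ is finitely generated, apply Lemma 6 with $H=\Lambda$ and $H'=N$.

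If $N$ is finitely generated, then some finite-index subgroup $\Lambda'\le\Lambda$ centralizes $N$. The map $P/\Lambda'\to P/\Lambda$ is a quasi-isometry, so $P/\!\!/\Lambda'$ is compactly presented. Apply Lemma 6 with $H=N$ and $H'=\Lambda'$. ∎

**Proof of Theorem A.** Part (3) is Theorem B with $P=\Lambda_\Phi$, $N=\ker(\Lambda_\Phi\to\Gamma)$, $a=n-1$ and $b=0$.

We next prove (1) and (2) for type $FP$. Let $P=\Lambda_\Phi$ have type $FP_n$. The group $\Gamma$ is finitely generated. In (2) this is assumed. In (1) it follows from (P2), since $\Lambda$ lies in the image of the finitely generated group $P$. So we have two $(n-1)$-bundles,
$$\tilde p\colon P\to P/\Lambda\qquad\text{and}\qquad p\colon\Gamma\to\Gamma/\Lambda .$$
Since $\mathbf H_n(P/\Lambda)=0$ and $\mathbf H_{n-1}(P)=0$, Proposition 4 gives $\mathrm{Ob}(\tilde p)=0$.

The maps $P\to\Gamma$ and $P/\Lambda\to\Gamma/\Lambda$ are Lipschitz, so they induce a morphism $\mathrm{Ob}(\tilde p)\to\mathrm{Ob}(p)$. On the base fibre $\Lambda$, the map is the identity between two proper left-invariant metrics, and their Rips filtrations are mutually cofinal. Hence, for the base vertex $v$ of $\Gamma/\Lambda$, the map $O^\rho_v\to\mathrm{Ob}(p)$ factors through $\mathrm{Ob}(\tilde p)=0$.

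Thus $O^\rho_v$ maps to zero at some stage $(t,r)$. By $\Gamma$-equivariance, the same stage works for every vertex. By (U3), $\mathrm{Ob}(p)=0$.

Proposition 4 now shows that $\mathbf H_i(\Gamma)\to\mathbf H_i(\Gamma/\Lambda)$ is an isomorphism for $i<n$ and an epimorphism for $i=n$. By (P3), this proves (1) and (2) for type $FP$.

Finally, suppose that $\Lambda_\Phi$ has type $F_n$, and enlarge $\Phi$ to a generating marking. The group $\Lambda_\Phi$ remains finitely generated. If $n\ge2$ it also remains finitely presented, because $\Lambda$ is then finitely generated.

In (1) with $n\ge2$, Lemma 1 shows that $\Gamma$ is finitely presented. In (2), $\Gamma$ is finitely presented, so $\ker(\Lambda_\Phi\to\Gamma)$ is the normal closure of a finite set. Then $G$ is compactly presented by Lemma 1. Both statements now follow from (P1). ∎

## 6. Proof of Theorem C

We work with discrete $\mathbb QG$-modules, meaning those in which every vector has an open stabilizer. For a compact open subgroup $V$, taking $V$-invariants is exact and $\mathbb Q[G/V]$ is projective [CW].

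The case $n=0$ is trivial, so by induction we may assume that $G$ has type $FP_{n-1}$. Choose a resolution $C\to\mathbb Q$ by direct sums of modules $\mathbb Q[G/V]$ that is finitely generated in degrees less than $n$. We must show that $\Omega=\partial C_n$ is finitely generated.

Let $\Omega_j$ run over the finitely generated submodules of $\Omega$, and put $M_j=\Omega/\Omega_j$. Then $\varinjlim M_j=0$. Let $c_j\colon C_n\to M_j$ be the natural cocycles.

It suffices to show that some $c_j$ is a coboundary. In that case $\Omega\to M_j$ extends to the finitely generated module $C_{n-1}$. The extension becomes zero in some later $M_{j'}$, and so $\Omega=\Omega_{j'}$.

Let $U$ be the closure of the image of $\Lambda$, and let $\mu$ be the left Haar measure with $\mu(U)=1$. Let $\mathcal D$ be the Hecke algebra of measures $\varphi\mu$, where $\varphi\colon G\to\mathbb Q$ is locally constant and compactly supported. It is a $G$-bimodule, and it acts on discrete modules by integration.

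For an open subgroup $V\le U$, let $\Lambda_V$ be its preimage in $\Gamma$. The left $V$-invariants of $\mathcal D$ have as a basis the right translates of the normalized Haar measure of $V$. By density, they form the right $\Gamma$-module $\mathbb Q[\Lambda_V\backslash\Gamma]$.

Choose a free $\mathbb Q\Gamma$-resolution $E\to\mathbb Q$ that is finitely generated in degrees at most $n$. Put $A=\mathcal D\otimes_{\mathbb Q\Gamma}E$. This is a complex of discrete $G$-modules, and
$$H_q(A)^V=H_q(\Lambda_V;\mathbb Q).$$
Consequently, total mass defines a map $\epsilon\colon A\to\mathbb Q$ that is an isomorphism on $H_0$. Also, $H_q(A)$ is the directed union of its subspaces $H_q(A)^V$, so it is finite-dimensional for $1\le q<n$ by hypothesis.

Choose a $\Gamma$-equivariant chain map $f\colon E\to C$ over $\mathbb Q$. Then $\hat f(d\otimes x)=d\cdot f(x)$ defines a $G$-equivariant chain map $A\to C$ lifting $\epsilon$. As $E_n$ is finitely generated, $c_jf=0$ for large $j$. For these $j$ we also have $c_j\hat f=0$.

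Put $A'=\ker\epsilon$ and consider the exact sequence of hyper-Ext groups
$$\operatorname{Ext}^{n-1}(A',M_j)\to\operatorname{Ext}^n(\mathbb Q,M_j)\to\operatorname{Ext}^n(A,M_j).$$
For large $j$, the class $[c_j]$ comes from the group on the left. That group has a natural finite filtration whose factors are subquotients of $\operatorname{Ext}^{n-1-q}(H_q(A),M_j)$ for $1\le q<n$.

For these $q$, the complex $H_q(A)\otimes C$ is a projective resolution of $H_q(A)$ that is finitely generated in degrees less than $n$. So all these Ext groups have direct limit zero over $j$. Hence $[c_j]=0$ for large $j$. ∎

## 7. Examples and sharpness

**Relative type is strictly weaker in every degree.** By Theorem A(3), a subgroup $\Lambda$ of type $FP_{n-1}$ has type $F_n$ relative to $\Gamma$ whenever there is an intermediate subgroup $\Lambda\le\Delta\le\Gamma$ of type $F_n$ with $\Delta/\!\!/\Lambda$ of type $F_{n+1}$. The choice $\Delta=\Lambda$ recovers the hypothesis of Bonn and Sauer.

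Now take
$$\Lambda=\mathrm{SL}_{n+1}(\mathbb F_q[t]),\qquad\Delta=\mathrm{SL}_{n+1}(\mathbb F_q[t,t^{-1}]).$$
By the rank theorem [BKW, BW], $\Lambda$ has type $F_{n-1}$ but not $FP_n$, while $\Delta$ has type $F_{2n-1}$. The completion $\Delta/\!\!/\Lambda=\mathrm{PSL}_{n+1}(\mathbb F_q(\!(t)\!))$ acts properly and cocompactly on its building, so it has type $F_\infty$.

Thus the conclusions of (BS1) and (BS2) hold for every $\Gamma\ge\Delta$ that commensurates $\Lambda$, although their hypothesis on $\Lambda$ fails.

**Compact presentability.** For $n=1$, Theorem A gives the following exact form of Le Boudec's theorem, with no finiteness assumption on $\Lambda$.

> *Let $\Gamma$ be finitely presented. Then $G$ is compactly presented if and only if there are finite sets $F\subset\Lambda$ and $\Sigma=\Sigma^{-1}\subset\Gamma$ with the following property: the only subgroup $H\le\Lambda$ that contains $F$ and satisfies $s^{-1}Hs\cap\Lambda\subset H$ for all $s\in\Sigma$ is $\Lambda$.*

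To see this, use the marking $(s,\Lambda\cap s\Lambda s^{-1})_{s\in\Sigma}$. By Britton's lemma, the smallest such $H$ is $\Lambda\cap\langle F,t_s:s\in\Sigma\rangle$. So the condition says that $F$ and the stable letters generate $\Lambda_\Phi$. Now apply Theorem A(2) and A(3).

**The bounds are sharp.** Let $W$ be free of rank two. Let $B_m$ be the Stallings–Bieri group, the kernel of the map $W^m\to\mathbb Z$ sending every generator to $1$. It has type $F_{m-1}$ but not $FP_m$ [Bi].

The fibre product of $W^{a+1}\to\mathbb Z\leftarrow W^{b+1}$ is isomorphic to $B_{a+b+2}$. So the bound $n\le a+b+1$ in Theorem B is optimal, as it is in [K].

Taking $a=n-2$ and $b=0$ exhibits $\Gamma=B_n$ as an extension with kernel $\Lambda=B_{n-1}$ and quotient $W$. One marking gives $\Lambda_\Phi=W^{n-1}$, which has type $F_\infty$. Hence Theorem A(1) would be false if "$FP_{n-1}$" in the definition of relative type were weakened to "$F_{n-2}$".

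**Theorem C fails over $\mathbb Z$.** Abels' finitely presented group has a central subgroup $\mathbb Z[1/p]$ [AB]. Its quotient $\Gamma$ by $\mathbb Z$ is finitely presented. It contains the locally finite central subgroup $\Lambda=\mathbb Z[1/p]/\mathbb Z$, which is not finitely generated. Therefore $\Gamma/\Lambda$ does not have type $FP_2$ over $\mathbb Z$.
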